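\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem*{main}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\res}{{\upharpoonright}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\dom}{\operatorname{dom}}

\title[Simple algebras and the continuum hypothesis]{Simple Complete Boolean Algebras\\ and the Continuum Hypothesis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Relative to $\aleph_2$ measurable cardinals, it is consistent that GCH holds and that a simple complete Boolean algebra preserves $\aleph_1$ and $\aleph_2$ and forces $2^{\aleph_0}=\aleph_2$. In ZFC, a proper forcing can be made simple and countably generated by ccc forcing exactly when it has the $\omega_1$-approximation property.
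\end{abstract}

\maketitle

\section{Introduction}

An atomless complete Boolean algebra $B$ is called \emph{simple} when its only atomless complete subalgebra is $B$ itself. By a theorem of McAloon \cite{Mc}, this amounts to saying that $B$ is rigid and that its generic extensions are \emph{minimal}: $V[Y]=V[G]$ for each set of ordinals $Y\in V[G]\setminus V$. No model of ZFC then lies strictly between $V$ and $V[G]$.

Sacks \cite{Sa} showed that perfect set forcing gives a minimal extension, and Jensen's forcing \cite{Je} gives a simple algebra in $L$. Jech and Shelah constructed simple algebras in ZFC, with $\aleph_0$ generators in \cite{JS1} and with any regular uncountable number of generators in \cite{JS2}.

The next question is how much a minimal extension can change the universe. Carlson, Kunen and Miller \cite{CKM} proved under $\mathrm{MA}+\neg\mathrm{CH}$ that a real of minimal degree can collapse $\omega_1$; see \cite{BC} for collapses that are minimal in a weaker sense. A minimal extension can singularize a measurable cardinal \cite{KRS}, and it can add an $\omega$-sequence to $\aleph_\omega$ without adding bounded subsets \cite{GG}.

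For the continuum hypothesis two kinds of results are known. Groszek \cite{Gr}, Abraham \cite{Ab} and recently Notaro \cite{No} built models of $\neg$CH whose proper inner models all satisfy CH. These have at least $\aleph_2$ inner models. Shelah and Woodin \cite{SW} showed that one real can destroy CH while $\aleph_1$ is preserved, and, from $\aleph_2$ measurable cardinals, that it can do so over a model of GCH while all cardinals are preserved. Friedman and Golshani \cite{FG} made GCH fail everywhere by adding a real, and the strength of the Shelah--Woodin theorem is the subject of \cite{GSS}. These results do not control the intermediate models. We prove that CH can be destroyed with no intermediate model at all.

\begin{main}
Assume CH. Let $\lambda$ be a regular cardinal with $\aleph_2\le\lambda=\lambda^{\aleph_0}\le2^{\aleph_1}$, and assume that there are $\lambda$ measurable cardinals. Then in an extension by a ccc forcing of size $\aleph_1$ there is a simple complete Boolean algebra with $\aleph_0$ generators that preserves all cardinals $\le\lambda$ and forces $2^{\aleph_0}=\lambda$.

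In particular, a model of GCH can have a minimal generic extension with the same $\aleph_1$ and $\aleph_2$ in which $2^{\aleph_0}=\aleph_2$.
\end{main}

Each of the $\lambda$ new reals thus generates all the others. The algebra cannot be proper, because a proper forcing generated by a real preserves CH. Some large cardinal assumption is needed, as the last assertion implies that $L$ has an inaccessible cardinal (see \cite{SW}). Our algebra collapses some cardinals above $\lambda$. We do not know whether this can be avoided, or what the optimal hypothesis is.

Instead of designing a minimal forcing, we start with an extension and enlarge its ground model until the extension becomes minimal. This part of the proof needs no large cardinals. It shows that every new real has minimal degree among the reals over a suitable ccc extension (Theorem~\ref{real}), and it determines exactly which proper forcings can be made simple and countably generated in this way (Theorem~\ref{char}).

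The forcing of Section 2 is a variant of Kumabe--Slaman forcing, and Lemma~\ref{compact} is a form of its basic compactness property \cite{SS,RS}. It is iterated over two models at once, as in Blass and Shelah \cite{BS}. The idea of hiding Cohen reals at measurable cardinals is from \cite{SW}. Our treatment of iterated ultrapowers is in the tradition of Bukovsk\'y and Dehornoy; see \cite{Hay}.

\section{Forcing with labelled trees}

A \emph{pair} $(V,W)$ consists of a transitive model $W$ of ZFC and an inner model $V$ of ZFC. Reals are elements of $2^\omega$. In this section we fix a pair $(V,W)$ and a number $i\in\{0,1\}$.

\begin{definition}
(a) A \emph{stem} is a function $t:2^{<n}\to\{0,1,*\}$, where $n=|t|<\omega$. If $t\subseteq t'$ are stems, the \emph{new labels} of a real $z$ are the values $t'(z\res m)$ for $|t|\le m<|t'|$. We say that $t'$ \emph{avoids} a set $F$ of reals \emph{over} $t$ if $t\subseteq t'$ and all new labels of members of $F$ are $*$.

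(b) The forcing $K(V,W,i)\in W$ consists of the pairs $(t,F)$, where $t$ is a stem and $F$ is a finite set of reals of $W$. Put $(t',F')\le(t,F)$ if $t\subseteq t'$, $F\subseteq F'$, and
\begin{enumerate}
\item[(i)] all new labels of each $z\in F\cap V$ are $*$;
\item[(ii)] all new labels of each $z\in F\setminus V$ are $*$ or $i$.
\end{enumerate}
The conditions with $F\subseteq V$ form a forcing $K(V)\in V$ that depends neither on $W$ nor on $i$.

(c) For $h:2^{<\omega}\to\{0,1,*\}$ and a real $z$, write $h(z)=i$ if the sequence $\langle h(z\res m):m<\omega\rangle$ takes the value $i$ infinitely often and the value $1-i$ finitely often.
\end{definition}

Finitely many conditions with the same stem have a common extension with that stem, so both forcings are $\sigma$-centered. If two conditions of $K(V)$ have a common extension $(t,F)$ in $K(V,W,i)$, then $(t,F\cap V)$ is a common extension in $K(V)$.

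Let $g$ be $K(V,W,i)$-generic over $W$, let $h:2^{<\omega}\to\{0,1,*\}$ be the union of its stems, and let $t_n=h\res2^{<n}$. If $(t,F)\in g$, then $(t_n,F)\le(t,F)$ for all $n\ge|t|$. Conversely, a condition with this property is compatible with every member of $g$, and so belongs to $g$. Hence $W[g]=W[h]$.

\begin{lemma}\label{read}
$h(z)=i$ for every real $z\in W\setminus V$.
\end{lemma}

\begin{proof}
The conditions $(t,F)$ with $z\in F$ are dense, and they allow no further label $1-i$ along $z$. Given such a condition, choose $m\ge|t|$ so that $z\res m\ne w\res m$ for all $w\in F\cap V$. We obtain an extension by giving $z\res m$ the label $i$ and all other new nodes of length $\le m$ the label $*$.
\end{proof}

\begin{lemma}\label{compact}
Let $t$ be a stem and $k<\omega$. Let $E\in V$ be a subset of $K(V)$ such that every condition of $K(V)$ with stem $t$ has an extension in $E$.
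\begin{enumerate}
\item[(a)] There is a finite $E_0\subseteq E$ such that every set of at most $k$ reals of $V$ is avoided over $t$ by the stem of a member of $E_0$.
\item[(b)] For any such $E_0$, every $(t,F)\in K(V,W,i)$ with $|F|\le k$ is compatible with a member of $E_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The $k$-tuples of reals avoided over $t$ by a given stem form a clopen set. By assumption, the clopen sets that come from $E$ cover $(2^\omega)^k$ in $V$, and (a) follows by compactness. A finite clopen cover remains a cover in $W$. If $(t',F')\in E_0$ and $t'$ avoids $F$ over $t$, then $(t',F\cup F')$ extends both $(t,F)$ and $(t',F')$.
\end{proof}

If $\tau\in V$ is a $K(V)$-name for a set of ordinals and $t$ is a stem, let
\[
\tau_t=\{\zeta:\text{some condition of $K(V)$ with stem $t$ forces }\zeta\in\tau\}.
\]
The function $t\mapsto\tau_t$ belongs to $V$.

\begin{lemma}\label{step}
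\begin{enumerate}
\item[(a)] $g\cap K(V)$ is $K(V)$-generic over $V$.
\item[(b)] If a condition of $K(V,W,i)$ with stem $t$ forces $\zeta\in\tau$, then $\zeta\in\tau_t$.
\item[(c)] $V[h]\cap W=V$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The set $g\cap K(V)$ is upward closed, and its members are pairwise compatible in $K(V)$. By Lemma~\ref{compact}, every dense subset of $K(V)$ that lies in $V$ is predense in $K(V,W,i)$, and so meets $g$.

(b) Let $E$ be the set of conditions of $K(V)$ that force $\zeta\notin\tau$. By (a) they force this in $K(V,W,i)$ too, so the given condition is incompatible with all of them. By Lemma~\ref{compact}, some condition of $K(V)$ with stem $t$ has no extension in $E$. It forces $\zeta\in\tau$.

(c) An element of least rank in $(V[h]\cap W)\setminus V$ would be a subset of $V$, so it is enough to consider a set of ordinals $Y\in W$. If $(t,F)$ forces $\tau=\check Y$, then $Y\subseteq\tau_t$ by (b), and $\tau_t\subseteq Y$ because conditions with the same stem are compatible. So $Y\in V$.
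\end{proof}

\begin{definition}
(a) The pair $(V,W)$ is \emph{proper} if $\omega_1^V=\omega_1^W$ and, for each $\mu$, the countable subsets of $\mu$ that lie in $V$ form a stationary set in $W$. In particular, every countable subset of $V$ in $W$ is then covered by a countable set of $V$.

(b) A set $Y\in W$ with $Y\subseteq V$ is \emph{approximated} in $V$ if $Y\cap e\in V$ whenever $e$ is a countable set of $V$. The pair has the \emph{$\omega_1$-approximation property} if every such $Y$ belongs to $V$.

(c) A subset $S$ of an ordinal $\lambda$ is \emph{thin} over $V$ if there is no function $\varphi\in V$ that assigns to each finite $u\subseteq\lambda$ a finite set $\varphi(u)\subseteq\lambda\setminus u$ that meets $S$.
\end{definition}

A thin set has no infinite subset $Z\in V$, as $\varphi(u)=\{\min(Z\setminus u)\}$ shows. By a density argument, a subset of $\lambda$ that is generic over $V$ for finite conditions is thin over $V$. Note also that if $(V,W)$ is proper and $W'$ is a ccc extension of $W$, then $(V',W')$ is proper for every inner model $V'\supseteq V$ of $W'$.

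\begin{lemma}\label{preserve}
\begin{enumerate}
\item[(a)] If $(V,W)$ is proper and has the $\omega_1$-approximation property, then the same is true of $(V[h],W[h])$.
\item[(b)] If $S\in W$ is thin over $V$, then it is thin over $V[h]$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $Y\in W[h]$ be a set of ordinals approximated in $V[h]$, and let $\dot Y\in W$ be a name for it. For each stem $t$, let $Y_t\in W$ be the set of all $\zeta$ such that some condition of $K(V,W,i)$ with stem $t$ forces $\zeta\in\dot Y$. If $(t,F)\in g$ decides $\zeta\in\dot Y$, then so does $(t_n,F)$ for every $n\ge|t|$. Therefore $Y$ is the pointwise limit of the sets $Y_{t_n}$.

Let $e\in V$ be a countable set of ordinals. There are a $K(V)$-name $\tau\in V$ for a subset of $e$ and a condition $(t,F)\in g$ that forces $\dot Y\cap e=\tau$. For $n\ge|t|$, the condition $(t_n,F)$ forces the same, and it can be merged with any condition with stem $t_n$. By Lemma~\ref{step}(b) we get $Y_{t_n}\cap e=\tau_{t_n}$. So there is an $m$ such that
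\[
\langle Y_{t_n}\cap e:n\ge m\rangle\text{ belongs to $V[h]$, and its terms belong to $V$.}\tag{$*$}
\]
Property $(*)$ passes from $e$ to its subsets in $V$, and any countably many sets $e$ are covered by a single one. Hence one $m$ works for all $e$.

By the $\omega_1$-approximation property, $Y_{t_n}\in V$ for all $n\ge m$. Let $\mathcal C\in V$ be a countable family of sets of ordinals that contains all of them, and choose a countable $e\in V$ on which the members of $\mathcal C$ have distinct traces. From $\mathcal C$ and the sequence in $(*)$, the model $V[h]$ recovers $\langle Y_{t_n}:n\ge m\rangle$, and with it $Y$.

(b) Suppose not. There is a $K(V)$-name $\dot\varphi\in V$ for a function that assigns to each finite $u\subseteq\lambda$ a finite subset of $\lambda\setminus u$, and there is a condition $(t,F)\in g$ forcing that all values of $\dot\varphi$ meet $S$. Work in $V$. For each $u$, apply Lemma~\ref{compact}(a) to $t$, to $k=|F|$ and to the set of conditions that decide $\dot\varphi(u)$. Let $\psi(u)$ be the union of the values decided by the members of $E_0$. By Lemma~\ref{compact}(b), $\psi(u)$ meets $S$. So $S$ is not thin over $V$.
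\end{proof}

\section{The iteration that makes an extension minimal}

Let $(V,W)$ be a pair, and let $A\in W$ be a subset of an infinite ordinal $\delta$. Let $\rho$ be the ordinal product $\delta\cdot\omega_1^W$. For $\alpha=\delta\cdot\beta+\xi<\rho$ with $\xi<\delta$, put $i_\alpha=1$ if $\xi\in A$, and $i_\alpha=0$ otherwise.

\begin{definition}\label{iteration}
We define finite support iterations $\langle P_\alpha:\alpha\le\rho\rangle\in V$ and $\langle Q_\alpha:\alpha\le\rho\rangle\in W$. The first uses at each stage the forcing $K$ of the model reached so far. For $G_\alpha$ that is $Q_\alpha$-generic over $W$, put
\[
H_\alpha=G_\alpha\cap P_\alpha,\qquad V_\alpha=V[H_\alpha],\qquad W_\alpha=W[G_\alpha].
\]
The second iteration uses $K(V_\alpha,W_\alpha,i_\alpha)$ at stage $\alpha$, and we call the generic labelling $h_\alpha$.

In both iterations a condition is a finite partial function whose value at $\alpha$ consists of an actual stem and a finite set of nice names for reals. As usual, this presents a dense subset of the finite support iteration.
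\end{definition}

Both iterations are ccc. The next lemma, proved along with the recursion, shows that the definition makes sense.

\begin{lemma}\label{generic}
$P_\alpha$ is a suborder of $Q_\alpha$, and $H_\alpha$ is $P_\alpha$-generic over $V$ whenever $G_\alpha$ is $Q_\alpha$-generic over $W$.
\end{lemma}

\begin{proof}
Assume the lemma for all $\beta<\alpha$. Antichains of $P_\beta$ are then antichains of $Q_\beta$, so nice $P_\beta$-names are nice $Q_\beta$-names. If $p\in P_\beta$ forces a statement about $V_\beta$ over $V$, then it forces that statement over $W$. If it does not, an extension of $p$ in $P_\beta$ forces the negation over both models. So the two forcing relations agree on such statements, and $P_\alpha$ is a suborder of $Q_\alpha$.

Genericity at successor stages is Lemma~\ref{step}(a). Let $\alpha$ be a limit ordinal. Then $H_\alpha=\bigcup_{\beta<\alpha}H_\beta$ is a filter. Let $D\in V$ be dense in $P_\alpha$, and let $q\in Q_\beta$ with $\beta<\alpha$. The set $\{p\res\beta:p\in D\}$ is dense in $P_\beta$, hence predense in $Q_\beta$. If $q'\in Q_\beta$ extends both $q$ and $p\res\beta$, then $q'\cup p\res[\beta,\alpha)$ extends both $q$ and $p$. So $D$ is predense in $Q_\alpha$.
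\end{proof}

Fix a $Q_\rho$-generic filter $G$, and put $H=H_\rho$, $V^*=V_\rho$ and $W^*=W_\rho$. The sequence $\langle h_\alpha:\alpha<\rho\rangle$ belongs to $V^*$ and determines $G$ over $W$. So if $W=V[A]$, then $W^*=V^*[A]$.

For $\beta<\gamma$, let $P_\gamma/H_\beta=\{p\in P_\gamma:p\res\beta\in H_\beta\}$, and define $Q_\gamma/G_\beta$ in the same way. The first is a suborder of the second. By Lemma~\ref{generic}, a generic filter for the second over $W_\beta$ induces a generic filter for the first over $V_\beta$. As in the last proof, we get:
\begin{itemize}
\item[$(\dagger)$] A condition of $P_\gamma/H_\beta$ forces the same statements about $V_\gamma$, with names from $V$, over $V_\beta$ as it does in $Q_\gamma/G_\beta$ over $W_\beta$.
\end{itemize}

\begin{theorem}\label{machine}
\begin{enumerate}
\item[(a)] If $z$ is a real in $W^*\setminus V^*$, then for all sufficiently large $\beta<\omega_1^W$,
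\[
A=\{\xi<\delta:h_{\delta\cdot\beta+\xi}(z)=1\}.
\]
\item[(b)] $V_\gamma\cap W_\beta=V_\beta$ whenever $\beta\le\gamma\le\rho$. In particular $V^*\cap W=V$.
\item[(c)] If $(V,W)$ is proper and has the $\omega_1$-approximation property, then the same is true of $(V^*,W^*)$.
\item[(d)] If $S\in W$ is thin over $V$, then it is thin over $V^*$.
\end{enumerate}
\end{theorem}

\begin{proof}
Since $\rho$ has uncountable cofinality, $z\in W_\alpha\setminus V_\alpha$ for all large $\alpha<\rho$, and (a) follows from Lemma~\ref{read}. We prove the other assertions for $(V_\gamma,W_\gamma)$ by induction on $\gamma$. Lemmas~\ref{step}(c) and~\ref{preserve} give the successor steps, so let $\gamma$ be a limit ordinal.

(b) Let $\beta<\gamma$, and let $Y\in V_\gamma\cap W_\beta$ be a set of ordinals. Take a $Q_\beta$-name $\dot Y$ and a $P_\gamma$-name $\tau\in V$ for $Y$. For some $\alpha\in[\beta,\gamma)$, a condition in $G_\alpha$ forces $\dot Y=\tau$. By $(\dagger)$, $Y$ is the set of all $\zeta$ such that the trivial condition of $P_\gamma/H_\alpha$ forces $\zeta\in\tau$. So $Y\in V_\alpha\cap W_\beta=V_\beta$.

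(c) Let $Y\subseteq\mu$ belong to $W_\gamma$ and be approximated in $V_\gamma$, and let $\dot Y$ be a nice $Q_\gamma$-name for it. Call a countable $e\subseteq\mu$ from $V$ \emph{good for} $\beta<\gamma$ if there are a $P_\gamma$-name $\tau\in V$ and a condition in $G_\beta$ that forces $\dot Y\cap e=\tau$. Goodness for $\beta$ passes to subsets that lie in $V$.

We claim that for some $\beta$ every $e$ is good. Otherwise choose for each $\beta<\gamma$ a set $e_\beta$ that is not good for $\beta$. In $W_\gamma$, take a countable elementary submodel $\mathfrak M$ of a large $H(\chi)$ that contains $\dot Y$, $\mu$ and $\langle e_\beta:\beta<\gamma\rangle$, with $e=\mathfrak M\cap\mu\in V$. Let $\eta=\sup(\mathfrak M\cap\gamma)$. The antichains that $\dot Y$ attaches to the members of $e$ are countable, so they are subsets of $\mathfrak M\cap Q_\gamma\subseteq Q_\eta$. Hence $Y\cap e\in W_\eta\cap V_\gamma=V_\eta$. Some $q\in G_\eta$ therefore forces the restriction of $\dot Y$ to $e$ to equal a $P_\eta$-name from $V$. Now $q\in G_\beta$ for some $\beta\in\mathfrak M\cap\gamma$, so $e$ is good for $\beta$. But $e_\beta\subseteq e$, a contradiction.

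Fix $\beta$ as in the claim, and define in $W_\beta$
\[
R=\{(\zeta,p)\in\mu\times(P_\gamma/H_\beta):p\text{ forces $\zeta\in\dot Y$ in }Q_\gamma/G_\beta\}.
\]
If $\tau$ witnesses that $e$ is good, then by $(\dagger)$ the set $R\cap(e\times P_\gamma)$ can be computed from $\tau$ in $V_\beta$. So $R$ is approximated in $V_\beta$, and $R\in V_\beta$ by the induction hypothesis. Thus
\[
Y=\{\zeta:(\zeta,p)\in R\text{ for some }p\in H_\gamma\}\in V_\gamma.
\]

(d) Suppose that $\dot\varphi\in V$ is a $P_\gamma$-name for a function as in the proof of Lemma~\ref{preserve}(b), and that a condition in $G_\beta$, $\beta<\gamma$, forces all its values to meet $S$. In $V_\beta$, choose for each $u$ a condition of $P_\gamma/H_\beta$ that decides $\dot\varphi(u)$, and let $\psi(u)$ be the value. By $(\dagger)$, $\psi(u)$ meets $S$. This contradicts the thinness of $S$ over $V_\beta$.
\end{proof}

Part (a) says both that every new real computes $A$ and that $A$ is definable. The first fact gives minimality, and the second gives rigidity.

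\begin{lemma}\label{simple}
Let $A$ be a set of ordinals such that $N[A]$ is a set-generic extension of $N$. Assume that
\begin{enumerate}
\item[(i)] $N[A]$ has a real that is not in $N$;
\item[(ii)] $N[A]$ is a minimal extension of $N$;
\item[(iii)] $A$ is definable in $N[A]$ from parameters in $N$.
\end{enumerate}
Then $N[A]$ is a generic extension of $N$ by an algebra $B$ that is simple and has $\aleph_0$ generators in $N$. We can require $B$ to force any given statement, with parameters in $N$, that is true in $N[A]$.
\end{lemma}

\begin{proof}
Let $\dot A$ be a name for $A$. Then $N[A]$ is a generic extension by the complete algebra generated by the values $\|\xi\in\dot A\|$. Let $B$ be the restriction of this algebra to a member of the generic filter that forces the given statement and (i)--(iii), with a fixed formula $\sigma$ in (iii). By (i), $B$ is atomless.

Let $C$ be an atomless complete subalgebra of $B$. For every generic $\Gamma\subseteq B$ we have $\Gamma\cap C\notin N$, and so $N[\Gamma\cap C]=N[\Gamma]$. Therefore $\|\xi\in\dot A\|$ equals the value, computed in $C$, of the statement ``$\xi$ belongs to the set defined by $\sigma$''. So $C$ contains the generators of $B$, and $C=B$. Finally, if $\dot z$ is a name for a new real, the values $\|\dot z(n)=1\|$ generate an atomless complete subalgebra, which must be $B$.
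\end{proof}

We draw two consequences before going on to the Main Theorem.

\begin{theorem}\label{real}
Let $(V,V[x])$ be a pair, where $x\notin V$ is a real. There is a ccc extension $V^*$ of $V$ such that $V^*[x]$ is a ccc extension of $V[x]$, $x\notin V^*$, and $x\in V^*[z]$ for every real $z\in V^*[x]\setminus V^*$. If $\omega_1^V=\omega_1^{V[x]}$, neither ccc extension changes the continuum function.
\end{theorem}

\begin{proof}
Apply Theorem~\ref{machine}(a) and (b) with $\delta=\omega$ and $A=\{n:x(n)=1\}$. If $\omega_1$ is preserved, each of the two iterations has the size of the continuum of its ground model.
\end{proof}

So the reals of \cite{SW} and \cite{FG}, which preserve all cardinals and destroy CH or every instance of GCH, can be taken to have minimal degree among the reals. This does not yet exclude intermediate models without new reals.

\begin{theorem}\label{char}
Let $W\ne V$ be an extension of $V$ by a proper forcing. The following are equivalent:
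\begin{enumerate}
\item $(V,W)$ has the $\omega_1$-approximation property.
\item There are ccc extensions $V^*$ of $V$ and $W^*$ of $W$ such that $V^*\cap W=V$ and $W^*$ is an extension of $V^*$ by a simple complete Boolean algebra with $\aleph_0$ generators.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume (1). Choose a set of ordinals $A$ with $W=V[A]$, and apply Theorem~\ref{machine}. Then $W^*=V^*[A]$ and $A\notin V^*$. As $W^*$ is set-generic over $V$, it is set-generic over $V^*$. If $Y\in W^*\setminus V^*$ is a set of ordinals, then by (c) there is a countable $e\in V^*$ with $Y\cap e\notin V^*$. So $V^*[Y]$ has a new real, and by (a) it contains $A$. Also by (a), $A$ is definable from $\langle h_\alpha:\alpha<\rho\rangle$ and $2^\omega\cap V^*$. Now use Lemma~\ref{simple}.

Assume (2), and suppose that a set of ordinals $Y\in W\setminus V$ is approximated in $V$. Then $Y\notin V^*$, so $W^*=V^*[Y]$. Take a real $z\in W^*\setminus V^*$, a limit ordinal $\gamma$ and a set $X\in V^*$ with $X,Y\subseteq\gamma$ and $z\in L_\gamma[X,Y]$. Since $(V,W^*)$ is proper, $(L_\gamma[X,Y],\in,X,Y)$ has a countable elementary submodel that contains $z$ and whose set $e$ of ordinals is in $V$. Its transitive collapse contains $z$ and is constructible from $e$, $X\cap e$ and $Y\cap e$. These three sets are in $V^*$, so $z\in V^*$, a contradiction.
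\end{proof}

By \cite[Lemma 13]{Ham}, adding a Cohen real and then forcing with a $\sigma$-closed poset gives an extension with the $\omega_1$-approximation property. Taking a L\'evy collapse for the second step, we obtain:

\begin{corollary}
Let $\kappa$ be regular and uncountable, and let $\mu>\kappa$. In some ccc extension, a simple complete Boolean algebra with $\aleph_0$ generators collapses $\mu$ to $\kappa$ and preserves all cardinals $\le\kappa$. If $\mu$ is inaccessible, we can have the algebra force $\mu=\kappa^+$ instead. \qed
\end{corollary}

\section{Iterated ultrapowers along a set}

In $V$, let $\lambda$ be an infinite cardinal, let $\vec\kappa=\langle\kappa_\alpha:\alpha<\lambda\rangle$ be an increasing sequence of measurable cardinals above $\lambda$, and let $\vec U=\langle U_\alpha:\alpha<\lambda\rangle$ be normal measures on them. Let $S$ be a subset of $\lambda$ in some outer model of $V$.

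For finite $d\subseteq\lambda$, let $X_d=\prod_{\alpha\in d}\kappa_\alpha$, and let $U_d$ be the filter on $X_d$ generated by the rectangles $\prod_{\alpha\in d}B_\alpha$ with $B_\alpha\in U_\alpha$. We shall often use the following fact.
\begin{itemize}
\item[$(\ddagger)$] If a function $F$ on $X_d$ has fewer than $\kappa_\alpha$ values, then on some such rectangle $F(u)$ depends only on $u\res\alpha$.
\end{itemize}
Indeed, if $\beta=\max d\ge\alpha$, there are fewer than $\kappa_\beta$ functions of the form $F(\cdot,\eta)$, so they coincide for all $\eta$ in a set from $U_\beta$. We repeat this until all coordinates $\ge\alpha$ are removed. The case $\alpha=0$ shows that $U_d$ is a $\kappa_0$-complete ultrafilter.

\begin{definition}
(a) Let $i_d:V\to M_d$ be the ultrapower by $U_d$. For $d\subseteq e$, the projection of $X_e$ onto $X_d$ induces an elementary embedding of $M_d$ into $M_e$.

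(b) Let $M$ be the direct limit of the models $M_d$ for finite $d\subseteq S$, with limit maps $j_d:M_d\to M$. Put $j=j_\emptyset:V\to M$.

(c) For $\alpha\in S$, let $c_\alpha\in M$ be the ordinal represented by the coordinate function $u\mapsto u_\alpha$. Let $c_d=\langle c_\alpha:\alpha\in d\rangle$.
\end{definition}

The direct limit over all finite $d\subseteq\lambda$ is defined in $V$, and it is well-founded because the $U_\alpha$ are countably complete. Since $M$ embeds into it, $M$ is well-founded, and we take it to be transitive. We have $\ran j_d=\{j(F)(c_d):F\in V\}$. All the embeddings are the identity on sets of rank $<\kappa_0$, and all the models have the same such sets as $V$. Each $M_d$ is closed under $\lambda$-sequences in $V$.

For $d\subseteq e$, the Fubini product of $U_d$ and $U_{e\setminus d}$ contains the rectangles, so it equals $U_e$. Hence $M_e$ is the ultrapower of $M_d$ by $i_d(U_{e\setminus d})$. It follows that $j_d$ is obtained from $M_d$, $i_d(\vec U)$ and $S\setminus d$ just as $j$ is obtained from $V$, $\vec U$ and $S$. In particular, $M$ and $j_d$ are definable from $M_d$ and $S$.

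\begin{lemma}\label{basic}
Let $\alpha<\lambda$, and let $d\subseteq S$ be finite.
\begin{enumerate}
\item[(a)] If $\xi<\kappa_\alpha$, then $j(\xi)<\kappa_\alpha$.
\item[(b)] If $\alpha\notin d$, then $j(\kappa_\alpha)\cap\ran j_d\subseteq\kappa_\alpha$.
\item[(c)] If $\alpha\in S$, then $\kappa_\alpha\le c_\alpha<j(\kappa_\alpha)$, and each ordinal below $c_\alpha$ lies in $\ran j_e$ for some finite $e\subseteq S\cap\alpha$.
\item[(d)] $S=\{\alpha<\lambda:j(\kappa_\alpha)\ne\kappa_\alpha\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
By $(\ddagger)$, the ordinals below $j(\xi)$ are represented by functions $X_e\to\xi$ with $e\subseteq\alpha$. Even in the direct limit over all finite subsets of $\lambda$ there are fewer than $\kappa_\alpha$ of these, which gives (a). If $\alpha\notin d$, a function $X_d\to\kappa_\alpha$ depends almost everywhere only on the coordinates below $\alpha$, and so is bounded almost everywhere. With (a), this gives (b).

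If $\alpha\in S$, then $\xi\le j(\xi)<c_\alpha<j(\kappa_\alpha)$ for all $\xi<\kappa_\alpha$. If $F(u)<u_\alpha$ almost everywhere, then $(\ddagger)$ removes the dependence of $F$ on the coordinates above $\alpha$. Normality, applied to each of the fewer than $\kappa_\alpha$ values of $u\res\alpha$, removes the dependence on $u_\alpha$. This proves (c), and (d) follows from (b) and (c).
\end{proof}

\begin{lemma}\label{support}
For every $y\in M$ there is a finite set $s(y)\subseteq S$ such that
\begin{enumerate}
\item[(a)] $y\in\ran j_e$ if and only if $s(y)\subseteq e$;
\item[(b)] for each $\alpha\in s(y)$ there is a function $T\in V$ with $j(T)(y)=c_\alpha$.
\end{enumerate}
\end{lemma}

\begin{proof}
Well-order the finite subsets of $S$ by letting $d$ precede $e$ when the largest element of their symmetric difference is in $e$. Let $d=s(y)$ be the first set with $y\in\ran j_d$, say $y=j(F)(c_d)$. Well-order $X_d$ by comparing tuples at the largest coordinate where they differ. For $w\in\ran F$, let $T(w)$ be the first $u$ with $F(u)=w$.

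Put $u=j(T)(y)$. Then $j(F)(u)=y$, and $u$ does not come after $c_d$. Suppose that $u\ne c_d$, and let $\alpha$ be the largest coordinate where they differ. Then $u_\alpha<c_\alpha$, and $u_\beta<j(\kappa_\beta)<c_\alpha$ for $\beta<\alpha$ in $d$. By Lemma~\ref{basic}(c), $u$ and $y$ lie in $\ran j_e$ for some $e$ that agrees with $d$ above $\alpha$ and omits $\alpha$. This $e$ precedes $d$, a contradiction. So $j(T)(y)=c_d$, and the coordinates of $T$ witness (b).

If $y\in\ran j_e$, then $c_\alpha\in\ran j_e$ for each $\alpha\in d$, and so $d\subseteq e$ by Lemma~\ref{basic}(b) and (c). The converse is clear.
\end{proof}

\begin{lemma}\label{cofinal}
For every limit ordinal $\mu$ there is a finite $d\subseteq S$ such that $\mu\in\ran j_d$ and $\mu\cap\ran j_d$ is cofinal in $\mu$.
\end{lemma}

\begin{proof}
Choose $d\supseteq s(\mu)$ so that it contains the $\alpha\in S$, if there is one, for which $\mu$ has cofinality $j(\kappa_\alpha)$ in $M$. Replacing $V$ and $S$ by $M_d$ and $S\setminus d$, we may assume that $d=\emptyset$. So $\mu=j(\bar\mu)$, and $\nu=\operatorname{cf}\bar\mu$ differs from $\kappa_\alpha$ for all $\alpha\in S$. By $(\ddagger)$, a function $X_e\to\nu$ with $e\subseteq S$ depends almost everywhere only on the coordinates with $\kappa_\alpha<\nu$, and so is bounded almost everywhere. The same then holds for functions into $\bar\mu$.
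\end{proof}

\section{The minimal extension in which CH fails}

We now prove the Main Theorem. Let $V$ and $\lambda$ satisfy its hypotheses. Choose $\vec\kappa$ and $\vec U$ as in Section 4, and let $\theta=\sup_{\alpha<\lambda}\kappa_\alpha$. Since CH holds and $\lambda\le2^{\aleph_1}$, we can also fix uncountable sets $D_\xi\subseteq\omega_1$, $\xi<\lambda$, whose pairwise intersections are countable.

By Lemma~\ref{basic}(d), the model $M$ and the sequence $\vec\kappa$ together determine $S$. We code $\vec\kappa$ by a subset of $\omega_1$ while CH still holds, and only afterwards choose $S$ generically.

\begin{definition}
Let $W=V[r][f][A][S]$ be obtained in four steps.
\begin{enumerate}
\item $r$ is a Cohen real.
\item $f$ maps $\lambda$ onto $\theta$ and is generic over $V[r]$ for conditions of size $<\lambda$. Let $A'\subseteq\lambda$ canonically code the relations $\{(\xi,\eta):f(\xi)\le f(\eta)\}$ and $\{(\xi,\alpha):f(\xi)=\kappa_\alpha\}$.
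\item $A\subseteq\omega_1$ is generic over $V[r][f]$ for the almost disjoint coding of $A'$ \cite{JSo}. A condition is a pair $(a,e)$, where $a\in2^{<\omega_1}$ and $e\subseteq A'$ is countable. An extension enlarges both parts and puts no new $1$ in $\bigcup_{\xi\in e}D_\xi$. Thus $\xi\in A'$ if and only if $A\cap D_\xi$ is countable.
\item $S\subseteq\lambda$ is generic over $V[r][f][A]$ for finite conditions.
\end{enumerate}
Apply Definition~\ref{iteration} to $(V,W)$ and $A$, with $\delta=\omega_1$. This gives $G$, $H$, $V^*=V[H]$ and $W^*=W[G]$. Let $M$ be the iterate of $V$ along $S$, and put $N=M[H]$.
\end{definition}

We shall show that $N[A]$, the least inner model of ZFC that includes $N$ and contains $A$, is an extension of $N$ by a simple algebra.

The second step is ${<}\lambda$-closed and has size $\theta$. The third is $\sigma$-closed and, by CH, has the $\aleph_2$-chain condition. The remaining steps are ccc. So $(V,W^*)$ is proper, $\theta^+$ and all cardinals $\le\lambda$ are preserved in $W^*$, and $2^{\aleph_0}=\lambda$ there.

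The forcing $P_\rho$ has size $\aleph_1$. By the theorem of L\'evy and Solovay \cite{LS}, the $U_\alpha$ generate normal measures in $V^*$, and the construction of Section 4 applied to $V^*$ yields the models $M_d[H]$ and $N$. Its embeddings extend the old ones, and we keep their names. So $j:V^*\to N$ is elementary, and $N$ and $V^*$ have the same sets of rank $<\kappa_0$. The supports $s(y)$ below are computed in this system.

For finite $d\subseteq S$, let $W_d=M_d[r][f][A][S]$.

\begin{lemma}\label{local}
For each finite $d\subseteq S$, the model $W_d[G]$ is a set-generic extension of $M_d$ and includes $N[A]$. The pair $(M_d[H],W_d[G])$ has the $\omega_1$-approximation property.
\end{lemma}

\begin{proof}
Since $M_d$ is closed under $\lambda$-sequences, it contains $\vec\kappa$, and the four forcings are the same whether they are computed over $M_d$ or over $V$. So $W_d$ is a proper forcing extension of $M_d$.

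The first three steps together have the $\omega_1$-approximation property by \cite[Lemma 13]{Ham}. So does the fourth. Indeed, let $p$ force that a set of ordinals $\dot Y$ is approximated in the ground model. Take a countable elementary submodel $\mathfrak M$ containing $p$, $\lambda$ and $\dot Y$, and a $q\le p$ that decides $\dot Y\cap\mathfrak M$. The condition $q\cap\mathfrak M$ belongs to $\mathfrak M$ and decides $\zeta\in\dot Y$ for each $\zeta\in\mathfrak M$, so by elementarity it decides $\dot Y$. As countable sets are covered, the property passes to the composition. Thus $(M_d,W_d)$ has it.

The models $W_d$ and $W$ have the same countable sets of ordinals, namely those of $V[r][S]$. The same is true of $M_d$ and $V$. The conditions and nice names in Definition~\ref{iteration} are coded by countable sets of ordinals. By induction on $\alpha$, therefore, $(M_d,W_d)$ and $(V,W)$ give the same forcings $P_\alpha$ and $Q_\alpha$. So Theorem~\ref{machine}(c) applies to $(M_d,W_d)$ with the same $G$ and $H$.

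Finally, $W_d[G]$ includes $M_d[S]\supseteq M$ and contains $H$ and $A$.
\end{proof}

The next two lemmas show that every new set of ordinals generates a new real.

\begin{lemma}\label{fresh}
Let $\mu$ have uncountable cofinality in $N$, and let $Y\in N[A]$ be a subset of $\mu$ with $Y\cap\xi\in N$ for all $\xi<\mu$. Then $Y\in N$.
\end{lemma}

\begin{proof}
By Lemma~\ref{cofinal}, choose $d_0$ such that $\mu\in\ran j_{d_0}$ and $C=\mu\cap\ran j_{d_0}$ is cofinal in $\mu$. The order type of $C$ is $j_{d_0}^{-1}(\mu)$. It has uncountable cofinality in $M_{d_0}$, hence in $V$, hence in $W^*$.

If $\xi<\eta$ are in $C$, then $Y\cap\xi$ is the intersection of $Y\cap\eta$ with an element of $\ran j_{d_0}$, so $s(Y\cap\xi)\subseteq s(Y\cap\eta)\cup d_0$. The finite sets $s(Y\cap\xi)\cup d_0$, $\xi\in C$, thus increase with $\xi$, and they are eventually equal to some $d$.

Let $\bar\mu=j_d^{-1}(\mu)$ and $\bar Y=\{\zeta<\bar\mu:j_d(\zeta)\in Y\}$. Since $Y\in W_d[G]$ and $j_d$ is definable from $M_d$ and $S$, we have $\bar Y\in W_d[G]$. For $\xi=j_d(\bar\xi)\in C$, the set $Y\cap\xi$ has a preimage under $j_d$ in $M_d[H]$, and this preimage is $\bar Y\cap\bar\xi$. These $\bar\xi$ are cofinal in $\bar\mu$, which has uncountable cofinality in $M_d[H]$. So $\bar Y$ is approximated in $M_d[H]$, and $\bar Y\in M_d[H]$ by Lemma~\ref{local}. Now $j_d(\bar Y)\cap\xi=Y\cap\xi$ for all $\xi\in C$, and therefore $Y=j_d(\bar Y)\in N$.
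\end{proof}

\begin{lemma}\label{sequence}
If $y=\langle y_n:n<\omega\rangle\in W^*\setminus N$ is a sequence of ordinals, then $N[y]$ has a real that is not in $N$.
\end{lemma}

\begin{proof}
Let $Z=\bigcup_ns(y_n)\subseteq S$. Suppose first that $Z$ is a finite set $d$. Cover $\{j_d^{-1}(y_n):n<\omega\}$ by a countable set of ordinals $e\in V$. Then $e\in M_d$, and $j_d(e)$ is a countable set of $N$ that contains every $y_n$. So $y$ is coded over $N$ by a real.

Now suppose that $Z$ is infinite. Since $S$ is thin over $V$, Theorem~\ref{machine}(d) shows that $Z\notin V^*$, and hence $Z\notin N$. Also $Z$ is covered by a countable subset of $\lambda$ from $V$, which belongs to $N$. So $Z$ is coded over $N$ by a real, and it suffices to prove that $Z\in N[y]$.

By Lemma~\ref{support}(b) and covering, there is a countable set $\mathcal T\in V^*$ of ordinal-valued functions such that the countable set
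\[
X=\{j(T)(y_n):T\in\mathcal T,\ n<\omega,\ y_n\in\dom j(T)\}
\]
contains $c_\alpha$ for every $\alpha\in Z$. As $j(\mathcal T)=\{j(T):T\in\mathcal T\}$, we have $X\in N[y]$. By covering again, there is a sequence $\langle b_\alpha:\alpha<\lambda\rangle\in V$ with $X\cap\kappa_\alpha\subseteq b_\alpha<\kappa_\alpha$. We claim that
\[
Z=\{\alpha<\lambda:X\text{ meets the interval }[j(b_\alpha),j(\kappa_\alpha))\}.
\]
If $\alpha\in Z$, then $c_\alpha$ lies in the interval, by Lemma~\ref{basic}(a) and (c). Let $\alpha\notin Z$. Each member of $X$ lies in $\ran j_d$ for a finite $d\subseteq Z$. So Lemma~\ref{basic}(b) gives
\[
X\cap j(\kappa_\alpha)\subseteq X\cap\kappa_\alpha\subseteq b_\alpha\le j(b_\alpha).
\]
This proves the claim. The sequence of intervals is the image under $j$ of a sequence from $V$, so it belongs to $N$. Hence $Z\in N[y]$.
\end{proof}

To obtain a Boolean algebra we use Bukovsk\'y's theorem \cite{Bu} (see also \cite{FFS}). It says that, for a pair $(N,N')$, the model $N'$ is a set-generic extension of $N$ if there is a cardinal $\chi$ with the following property: for each function $\varphi\in N'$ from an ordinal to the ordinals, there is $\Phi\in N$ such that $\varphi(\xi)\in\Phi(\xi)$ and $|\Phi(\xi)|^N\le\chi$ for all $\xi\in\dom\varphi$.

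\begin{lemma}\label{setgeneric}
$N[A]$ is a set-generic extension of $N$.
\end{lemma}

\begin{proof}
The set $S$ is generic for finite conditions over $M$ and over each $M_d$. So $j_d$ extends to an elementary embedding of $M_d[S]$ into $M[S]$ that fixes $S$. Let $k_d$ be the embedding obtained from $M$, $j(\vec U)$ and $S\setminus d$ by the construction of Section 4. The definition of $k_d$ in $M[S]$ is the image of the definition of $j_d$ in $M_d[S]$. Thus $k_d(j_d(\zeta))=j_d(j_d(\zeta))$ for every ordinal $\zeta$. In other words, $k_d$ and $j_d$ agree on the ordinals in $\ran j_d$.

Choose a cardinal $\chi\ge\theta$ that bounds the size of the forcing leading from $V$ to $W^*$ and, in each $M_d$, the size of the forcing leading to $W_d[G]$. Let $\varphi\in N[A]$ be a function from an ordinal to the ordinals. By Lemma~\ref{local}, for each finite $d\subseteq S$ there is $\Phi_d\in M_d$ with $\varphi(\xi)\in\Phi_d(\xi)$ and $|\Phi_d(\xi)|^{M_d}\le\chi$ for all $\xi$.

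Write $j_d(\Phi_d)=j(E_d)(c_d)$, where $E_d\in V$ is a function on $X_d$. The functions $E_d$ all lie in a set $\mathcal E\in V$ of size $\le\chi$, whose members we may take to be functions with domains of size $\le\theta$. So all the $j_d(\Phi_d)$ lie in the union of the ranges of the members of $j(\mathcal E)$. Let $\mathcal F$ consist of those functions in this union whose values have size $\le j(\chi)$ in $M$. Then $\mathcal F\in M$ and $|\mathcal F|^M\le j(\chi)$. Since $j_d(\chi)\le j(\chi)$, each $j_d(\Phi_d)$ is in $\mathcal F$.

In $M[S]$, let $\Psi(\xi)$ be the set of all ordinals $\eta$ such that $k_d(\eta)\in\Phi(k_d(\xi))$ for some $\Phi\in\mathcal F$ and some finite $d\subseteq S$. This set has size $\le j(\chi)$ in $M[S]$. Given $\xi$, choose $d$ with $\xi,\varphi(\xi)\in\ran j_d$. Then
\[
k_d(\varphi(\xi))=j_d(\varphi(\xi))\in j_d(\Phi_d)(j_d(\xi))=j_d(\Phi_d)(k_d(\xi)),
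\]
so $\varphi(\xi)\in\Psi(\xi)$. As $M[S]$ is a ccc extension of $M$, the function $\Psi$ is covered pointwise by a function in $M\subseteq N$ whose values have size $\le j(\chi)$. This bound does not depend on $\varphi$, and Bukovsk\'y's theorem applies.
\end{proof}

\begin{theorem}\label{final}
$N[A]$ is an extension of $N$ by a simple complete Boolean algebra with $\aleph_0$ generators that preserves all cardinals $\le\lambda$ and forces $2^{\aleph_0}=\lambda$.
\end{theorem}

\begin{proof}
The cardinals $\le\lambda$ are the same in $V$, $N$ and $W^*$, and so in $N[A]$. The sequence $\langle D_\xi:\xi<\lambda\rangle$ is in $N$, so $N[A]$ contains $A'$, and therefore $f$ and $\vec\kappa$. Since $j(\vec\kappa)=\langle j(\kappa_\alpha):\alpha<\lambda\rangle$ is in $N$, Lemma~\ref{basic}(d) gives $S\in N[A]$. The traces of $S$ on the intervals $[\omega\cdot\xi,\omega\cdot\xi+\omega)$, $\xi<\lambda$, yield $\lambda$ distinct reals. So $2^{\aleph_0}\ge\lambda$ in $N[A]$, while $N$ satisfies CH.

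By Lemma~\ref{basic}(a), $j(\theta)=\theta$, and hence $(\theta^+)^N=j((\theta^+)^V)\ge(\theta^+)^V$. As $f\in N[A]$, the model $N[A]$ has no cardinal strictly between $\lambda$ and $(\theta^+)^V$. In $W^*$ the latter is a cardinal and there are only $\lambda$ reals. So $2^{\aleph_0}=\lambda$ in $N[A]$.

Next let $Y\in N[A]\setminus N$ be a set of ordinals, and let $\mu$ be least with $Y\cap\mu\notin N$. Then $\mu$ is a limit ordinal, and by Lemma~\ref{fresh} it is the supremum of a sequence $\langle\mu_n:n<\omega\rangle\in N$ of smaller ordinals. A well-ordering from $N$ turns $\langle Y\cap\mu_n:n<\omega\rangle$ into a sequence of ordinals in $N[Y]\setminus N$. By Lemma~\ref{sequence}, $N[Y]$ has a real $z\notin N$. Then $z\in W^*\setminus V^*$. Since $\langle h_\alpha:\alpha<\rho\rangle\in N$, Theorem~\ref{machine}(a) gives $A\in N[z]\subseteq N[Y]$. Thus $N[A]$ is minimal over $N$.

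Theorem~\ref{machine}(a) also defines $A$ in $N[A]$ from the parameters $\langle h_\alpha:\alpha<\rho\rangle$ and $2^\omega\cap N$. By Lemma~\ref{setgeneric} we can apply Lemma~\ref{simple}, and it provides the algebra.
\end{proof}

The embedding $j:V[H]\to N$ is elementary and fixes $\lambda$. So $V[H]$ also has an algebra with the properties listed in Theorem~\ref{final}. As $V[H]$ is an extension of $V$ by a ccc forcing of size $\aleph_1$, this proves the first assertion of the Main Theorem. If $V$ satisfies GCH, then so does $V[H]$, and the case $\lambda=\aleph_2$ gives the second. \qed

\end{document}
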